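\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gb}{\overline{\Gamma}}

\title{Optimal inversion of the mean-field monomer-dimer model with attractive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the best precision with which the imitation coefficient and the external field of the attractive mean-field monomer-dimer model can be jointly reconstructed from $M$ independent configurations on $N$ vertices. The result is non-asymptotic and uniform on compact parts of the phase space, including the coexistence line, the critical point and the crossover regions. The optimum is attained by the finite-volume maximum-likelihood estimator, without clustering or tuning. The error is of order $M^{-1/2}$ in the uniqueness region and $(NM)^{-1/2}$ on the coexistence line. There it is smaller by a factor $\sqrt N$ than the error of the mean-field inversion with perfect clustering. The exact asymptotic variances are also computed.
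\end{abstract}

\section{Introduction}

An inverse problem in statistical mechanics asks for the parameters of a Hamiltonian, given configurations drawn from its Gibbs measure. Such problems arise in biology, computer science and the social sciences \cite{NZB}. A common strategy is to solve the model at infinite volume and to invert the relations between parameters and correlations. This is delicate near a phase transition, where the volume and the sample size both affect what the data look like.

Monomer-dimer models describe molecules that occupy one or two sites of a graph and cannot overlap \cite{HL}. On the complete graph, an attraction between particles of the same kind produces a coexistence line ending at a critical point \cite{ACM}. The fluctuations of the monomer density were found in \cite{ACFM,Chen} and its finite-size corrections in \cite{ACLV}. The inverse problem was studied by Contucci, Luzi and Vernia \cite{CLV}. They derived inversion formulas in the thermodynamic limit and tested them numerically. The largest errors appeared along the coexistence line, and they reduced them by clustering the sample first. The same strategy has been used for spin models \cite{DR,FV,COV}. No error bound at finite volume and finite sample size is proved in \cite{CLV}.

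Rigorous results for mean-field spin models mostly concern two limiting situations. The first is a single configuration with $N\to\infty$. The limit laws of the maximum-likelihood estimator are then known for one parameter at a time \cite{CG,MSB,CR,CD}, while joint estimation can be impossible \cite{GM}; see \cite{MMK,MSW} for recent work on joint estimation. The second is $M\to\infty$ at fixed $N$, where consistency, asymptotic normality and large deviations were proved for the Curie-Weiss coupling in \cite{BMST}. The closest idea to ours is due to Mastromatteo and Marsili \cite{MM}. They computed the leading order of the Fisher information of the Curie-Weiss model and found that distinguishable models accumulate at the critical point and on the first-order line. We will see that closeness to this line helps only if the sample is large enough to contain the minority phase. To our knowledge, matching upper and lower bounds for the joint problem, uniform in $N$, in $M$ and across the transition, have not been obtained before, either for the present model or for the Curie-Weiss model.

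In this paper we prove such bounds. Section 2 recalls the model. Section 3 describes the inversion of \cite{CLV} and the exact inversion that we analyse. Section 4 contains the main result, Theorem \ref{main}: an explicit function of the parameters, $N$, $M$ and the confidence level bounds the error of the exact inversion, and no estimator can improve on it by more than a constant. Theorem \ref{clt} gives the sharp constants as $M\to\infty$. Section 5 compares the two inversions on the coexistence line and at the critical point. The proofs are in three appendices. The first gives a factorisation of the free energy that is uniform over the phase space. The second combines it with a splitting of the likelihood between the phases. The third derives the limit laws.

\section{Definition of the model}

\begin{defn}
A \emph{dimer configuration} $D$ on the complete graph with $N$ vertices is a set of pairwise disjoint edges. Uncovered vertices are \emph{monomers}, and $m=m(D)=1-2|D|/N$ is the \emph{monomer density}. Given $\theta=(J,h)$, where $J\ge0$ is the \emph{imitation coefficient} and $h\in\R$ is the \emph{external field}, the Gibbs measure gives $D$ a probability proportional to
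\[
N^{-|D|}\exp\big(N[J(m^2-m)+hm]\big).
\]
\end{defn}

This is the measure of \cite{CLV}. Counting the configurations with $k$ dimers, the law of the density is
\begin{equation}\label{law}
P_\theta(m)=\frac1{Z_N(\theta)}\,\frac{N!}{k!\,(N-2k)!\,(2N)^k}\,e^{N[J(m^2-m)+hm]},\qquad m=1-\frac{2k}N,
\end{equation}
for $0\le k\le N/2$. We assume $N\geq4$, so that $m$ takes at least three values and $\theta$ is identifiable. The exponential order of \eqref{law} is given by
\[
\Phi(m)=J(m^2-m)+hm-m\log m-\frac{1-m}2\log(1-m)-\frac{1-m}2 .
\]
We have $\Phi'(m)=J(2m-1)+h-\varphi(m)$, where
\begin{equation}\label{phi}
\varphi(m)=\frac12\log\frac{m^2}{1-m},\qquad
\varphi'(m)=\frac{2-m}{2m(1-m)},\qquad
\varphi'''(m)=\frac2{m^3}+\frac1{(1-m)^3}\ge3 .
\end{equation}

We recall the phase diagram \cite{ACM,ACFM}. The function $\Phi$ has a unique global maximum point $m^*$, except on the \emph{coexistence line} $\Gamma$, where it has two, $m_1<m_2$. The line ends at the \emph{critical point} $\theta_c=(J_c,h_c)$. There $m^*=m_c=2-\sqrt2$ is the minimum point of $\varphi'$ and $J_c=\varphi'(m_c)/2=(3+2\sqrt2)/4$. We write $\Gb=\Gamma\cup\{\theta_c\}$. As $N\to\infty$ the following limits hold in distribution \cite{ACFM,Chen}.
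\begin{itemize}
\item[(F1)] If $\theta\notin\Gb$, then $\sqrt N(m-m^*)\to\mathcal N(0,\chi)$, where $\chi=(\varphi'(m^*)-2J)^{-1}$ is the susceptibility.
\item[(F2)] If $\theta=\theta_c$, then $N^{1/4}(m-m_c)\to Z$, where $Z$ has density proportional to $\exp(-\varphi'''(m_c)z^4/24)$.
\item[(F3)] Let $\theta\in\Gamma$ and $\chi_k=(\varphi'(m_k)-2J)^{-1}$. Assign a configuration to \emph{phase} $1$ or $2$ according to whether $m$ is below $(m_1+m_2)/2$ or not. The probability of phase $k$ tends to $w_k\propto\sqrt{\chi_k/(m_k(1-m_k))}$ and, given phase $k$, $\sqrt N(m-m_k)\to\mathcal N(0,\chi_k)$.
\end{itemize}

\section{The inverse problem}

We observe $M$ independent configurations, with joint law $\PP_\theta$ and densities $m^{(1)},\dots,m^{(M)}$. Let $m_{exp}$ be their empirical mean and let $\chi_{exp}=\frac NM\sum_i(m^{(i)}-m_{exp})^2$. The estimators of \cite{CLV} are
\begin{equation}\label{mf}
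J_{exp}=\frac{\varphi'(m_{exp})}2-\frac1{2\chi_{exp}},\qquad
h_{exp}=\varphi(m_{exp})-J_{exp}(2m_{exp}-1).
\end{equation}
Near $\Gamma$ these formulas are applied to each cluster of the sample. One then either keeps the largest cluster or averages the results with weights proportional to the cluster sizes.

Formulas \eqref{mf} solve the likelihood equations after the limit $N\to\infty$ has been taken in one phase. We solve the same equations at finite $N$.

\begin{defn}
The \emph{exact inversion} $\hat\theta=(\hat J,\hat h)$ is the maximum point over $\theta'\in\R^2$ of $\sum_i\log P_{\theta'}(m^{(i)})$. Equivalently,
\begin{equation}\label{mle}
\E_{\hat\theta}\,m=m_{exp},\qquad N\Var_{\hat\theta}m=\chi_{exp}.
\end{equation}
\end{defn}

The log-likelihood is strictly concave, so $\hat\theta$ is unique when it exists. By \eqref{law}, the log-likelihood and its first two derivatives are computed from $(m_{exp},\chi_{exp})$ in $O(N)$ operations. In all error bounds, non-existence of $\hat\theta$ counts as an infinite error.

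\section{The exact inversion at finite volume and finite sample size}

The precision of the inversion depends on $\theta$ through two numbers.

\begin{defn}
Let $a$ be a global maximum point of $\Phi$, and define the continuous function $R$ on $[0,1]$ by
\[
\Phi(a)-\Phi(m)=(m-a)^2R(m).
\]
By Lemma \ref{factor}, $R$ is strictly convex. Let $b$ be its minimum point and put
\[
\eta=R(b)\ge0,\qquad \Delta=|b-a| .
\]
\end{defn}

The number $\eta$ vanishes exactly on $\Gb$. On $\Gamma$ we have $\{a,b\}=\{m_1,m_2\}$, and at $\theta_c$ we have $\Delta=0$. At volume $N$ we set
\begin{equation}\label{scales}
\lambda=\eta+\Delta^2+N^{-1/2},\qquad \sigma=(N\lambda)^{-1/2},\qquad L=\Delta/\sigma,\qquad p=e^{-N\eta\Delta^2}.
\end{equation}
Here $\lambda$ is comparable to the inverse susceptibility of the dominant phase, rounded off at finite volume, and $\sigma$ is the width of that phase. When a second phase is present, $L$ is its distance from the first in units of $\sigma$, and $p$ measures its weight. Finally let
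\[
\kappa=\min\Big\{1,\ \frac1L+\frac1{L^2\sqrt p}\Big\}\qquad(\kappa=1\text{ if }L=0)
\]
and, for a confidence parameter $x\in[1,M]$,
\begin{equation}\label{rate}
r(\theta,x)=\lambda\sqrt{\frac xM}\times
\begin{cases}\kappa&\text{if }Mp\ge x,\\ 1&\text{if }Mp<x.\end{cases}
\end{equation}

From now on $K$ is a compact subset of $[0,\infty)\times\R$. The letters $c,C$ denote positive constants that depend only on $K$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{thm}\label{main}
For all $\theta\in K$, $N\ge4$ and $1\le x\le M$ the following statements hold, with $r=r(\theta,x)$.
\begin{itemize}
\item[(i)] The exact inversion satisfies
\[
\PP_\theta\big(|\hat\theta-\theta|>Cr\big)\le Ce^{-cx}.
\]
\item[(ii)] There is $\theta'=(J',h')$ with $J'\ge0$, $|J'-J|\ge2cr$ and $|\theta'-\theta|\le Cr$, such that
\begin{equation}\label{change}
\PP_{\theta'}(E)^2\le e^{Cx}\,\PP_\theta(E)\qquad\text{for every event }E.
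\end{equation}
Consequently, for every estimator $\tilde J$,
\[
\PP_\theta\big(|\tilde J-J|\ge cr\big)\le\tfrac14e^{-Cx}
\quad\Longrightarrow\quad
\PP_{\theta'}\big(|\tilde J-J'|\ge cr\big)\ge\tfrac12 .
\]
\end{itemize}
\end{thm}

\begin{rem}
The lower bound holds at every point $\theta$, and $\theta'$ is not a harder point than $\theta$. Indeed $r(\theta,x)$ is non-decreasing in $x$. Let $x'\le M$ be a large constant multiple of $x$. By (i) at level $x'$ and \eqref{change}, the error of $\hat\theta$ is at most $Cr(\theta,x')$ with probability at least $1-e^{-x}$, both under $\theta$ and under $\theta'$. Thus $r$ is the local minimax error, up to constant factors in $r$ and in $x$.
\end{rem}

\begin{ex}[Uniqueness region]
Fix $\theta\notin\Gb$. Then $\eta>0$ and $L^2\sqrt p=L^2e^{-\eta L^2/(2\lambda)}\le2\lambda/\eta$. So $r$ is of order $\sqrt{x/M}$ for every $N$. Enlarging the graph does not improve the optimal order of the error.
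\end{ex}

\begin{ex}[Coexistence line and critical point]
Always $\lambda\ge N^{-1/2}$ and $\lambda/L=\sqrt\lambda/(\Delta\sqrt N)\ge N^{-1/2}$. Hence on all of $K$
\[
\sqrt{x/(NM)}\le r\le C\sqrt{x/M}.
\]
On $\Gb$ we have $\eta=0$ and $p=1$. If $\Delta^2\le N^{-1/2}$ then $\lambda\le2N^{-1/2}$, and otherwise $\lambda/L\le\sqrt2N^{-1/2}$. Therefore
\[
r\asymp\sqrt{x/(NM)}\qquad\text{uniformly on }\Gb\cap K .
\]
The coexistence line and its endpoint are thus where the inverse problem is easiest.
\end{ex}

Next we give the sharp constant. Let
\[
I_N(\theta)=N^2\min_{c_0,c_1\in\R}\E_\theta(m^2-c_1m-c_0)^2 .
\]
The Fisher information matrix of one configuration is the covariance matrix of $(N(m^2-m),Nm)$. Hence $1/(MI_N)$ is the Cram\'er-Rao bound for $J$ when $h$ is unknown.

\begin{thm}\label{clt}
Fix $\theta$. If $M\to\infty$ and $N=N(M)\ge4$ is any sequence, bounded or not, then
\[
\sqrt{MI_N(\theta)}\,(\hat J-J)\to\mathcal N(0,1)
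\]
in distribution. Moreover, as $N\to\infty$,
\[
I_N(\theta)\sim
\begin{cases}
2\chi^2&\text{if }\theta\notin\Gb,\\
N\Var(Z^2)&\text{if }\theta=\theta_c,\\
N(m_2-m_1)^2(w_1\chi_1+w_2\chi_2)&\text{if }\theta\in\Gamma .
\end{cases}
\]
\end{thm}

\begin{rem}
The proof of Theorem \ref{main} uses the model only through Stirling's formula \eqref{stirling}, the divergence of $\varphi$ at $0$ and $1$, and the bound on $\varphi'''$ in \eqref{phi}. It applies equally to the Curie-Weiss model, with $m$ the fraction of positive spins and $\varphi(m)=\log(m/(1-m))$.
\end{rem}

\section{The exact inversion with coexisting phases}

We now compare the exact inversion with \eqref{mf}. We give the clustering method of \cite{CLV} the true phase of each configuration, so that no error comes from the clustering algorithm or its cutoff. Let $n_k$ be the number of configurations in phase $k$, and let $J^{(k)}_{exp}$ be given by \eqref{mf} on those configurations.

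\begin{thm}\label{compare}
Fix $M\ge2$ and let $N\to\infty$. All limits are in distribution.
\begin{itemize}
\item[(i)] Let $\theta\in\Gamma$. Conditionally on given values $n_1,n_2\ge1$,
\[
\sqrt N(\hat J-J)\to\mathcal N\Big(0,\frac1{(m_2-m_1)^2(n_1\chi_1+n_2\chi_2)}\Big),
\]
and $\hat h-h+(m_1+m_2-1)(\hat J-J)=O_{\PP}(1/N)$.
\item[(ii)] Let $\theta\in\Gamma$. Conditionally on given values $n_1,n_2\ge2$, jointly for $k=1,2$,
\[
J^{(k)}_{exp}-J\to\frac1{2\chi_k}\Big(1-\frac{n_k}{Q_k}\Big),
\]
where $Q_1,Q_2$ are independent chi-square variables with $n_1-1$ and $n_2-1$ degrees of freedom.
\item[(iii)] Let $\theta=\theta_c$. Let $\bar Z$ and $S^2$ be the empirical mean and variance of $M$ independent copies of $Z$. Then
\[
\sqrt N(J_{exp}-J_c)\to\frac{\varphi'''(m_c)}4\bar Z^2-\frac1{2S^2}.
\]
\end{itemize}
\end{thm}

By (i), one configuration from each phase is enough for the exact inversion to converge at rate $N^{-1/2}$. By (ii), neither the largest-cluster estimate nor the weighted average converges to $J$ as $N\to\infty$. For large $n_k$ the limit in (ii) is approximately $\mathcal N(0,1/(2\chi_k^2n_k))$, so their error is of order $M^{-1/2}$, against $(NM)^{-1/2}$ for $\hat J$.

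The reason is that both phases obey the same equation of state. This gives
\[
J=\frac{\varphi(m_2)-\varphi(m_1)}{2(m_2-m_1)},
\]
and the right-hand side involves only the positions of the clusters, which are known to order $(NM)^{-1/2}$. Inverting each cluster separately discards this relation and relies on the widths.

At the critical point, the limit in (iii) tends to $-1/(2\E Z^2)\ne0$ as $M\to\infty$. So \eqref{mf} has a bias of order $N^{-1/2}$ that more samples do not remove, and the exact inversion gains a factor $\sqrt M$. Outside $\Gb$, the computation in (ii) with a single phase gives \eqref{mf} the variance $1/(2\chi^2M)$ when $N\to\infty$ and then $M\to\infty$. By Theorem \ref{clt}, the formula of \cite{CLV} for $J$ is efficient in that regime.

\begin{ex}[Crossing the coexistence line]
Fix $(J,h_0)\in\Gamma$, put $\Delta_0=m_2-m_1$, and let $h=h_0+\omega/N$ with $|\omega|\le\sqrt N$ and $N$ large. By the implicit function theorem, $a$ is within $O(|\omega|/N)$ of the phase favoured by the sign of $\omega$. By Lemma \ref{factor}, $b$ is a smooth function of $a$, so it is within $O(|\omega|/N)$ of the other phase. Hence
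\[
\log(1/p)=N(\Phi(a)-\Phi(b))=\Delta_0|\omega|+O(\omega^2/N).
\]
Thus $p$ is of order $e^{-\Delta_0|\omega|}$, while $\lambda$ is of order $1$ and $L$ of order $\sqrt N$. At a fixed confidence level, the optimal error is of order
\[
\begin{cases}
(NM)^{-1/2}&\text{if }Mp\gg1\text{ and }p\ge N^{-1},\\
(N^2Mp)^{-1/2}&\text{if }Mp\gg1\text{ and }N^{-2}\le p\le N^{-1},\\
M^{-1/2}&\text{if }Mp\ll1\text{ or }p\le N^{-2}.
\end{cases}
\]
The gain is confined to $|h-h_0|\le(\log\min\{M,N^2\}+O(1))/(\Delta_0N)$. For $M\ll N^2$ it is lost abruptly, when the minority phase stops appearing in the sample.
\end{ex}

\begin{rem}
The gain on $\Gamma$ requires independent equilibrium samples. It is not claimed for data produced by a dynamics trapped in one phase. The constants in Theorem \ref{main} have not been optimised.
\end{rem}

\appendix

\section{Monomer-dimer model. Shape of the distribution at finite volume}

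\begin{lem}\label{factor}
There is $d>0$ such that $a,b\in[d,1-d]$ for all $\theta\in K$. We have
\begin{equation}\label{Rint}
R(m)=\int_0^1(1-z)\,\varphi'(a+z(m-a))\,dz-J .
\end{equation}
Moreover $R''\ge1/4$ on $(0,1)$, $R''\le C$ on $[d/2,1-d/2]$, and on $[0,1]$
\begin{equation}\label{Rbound}
\eta+\tfrac18(m-b)^2\le R(m)\le C\big(\eta+(m-b)^2\big)\le C .
\end{equation}
Finally, $\eta=0$ if and only if $\theta\in\Gb$.
\end{lem}

\begin{proof}
Since $\varphi$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$, the point $a$ stays in a compact subinterval of $(0,1)$, and $\Phi'(a)=0$. Taylor's formula gives \eqref{Rint}. Hence
\[
R''(m)=\int_0^1(1-z)z^2\varphi'''(a+z(m-a))\,dz\ge\tfrac14,
\]
and $R''$ is uniformly bounded on compact subintervals. The function $R$ is uniformly bounded, near $a$ by \eqref{Rint} and elsewhere by its definition. The identity
\[
R'(m)=-\frac{\Phi'(m)}{(m-a)^2}-\frac{2R(m)}{m-a}
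\]
then shows that $R'$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$, uniformly in $\theta\in K$. So $b$ also stays in a compact subinterval, and $R'(b)=0$. Taylor's formula at $b$ gives the lower bound in \eqref{Rbound}, and the upper bound on $[d/2,1-d/2]$. Outside that interval $|m-b|\ge d/2$ and $R$ is bounded.

If $\Delta>0$, then $\eta=0$ means that $b$ is a second global maximum point, that is $\theta\in\Gamma$. The condition $\eta=\Delta=0$ means $R(a)=R'(a)=0$. By \eqref{Rint} this reads $\varphi'(a)=2J$ and $\varphi''(a)=0$, that is $\theta=\theta_c$.
\end{proof}

We use the coordinate $y=\pm(m-a)/\sigma$, with the sign chosen so that $b$ corresponds to $y=L$. Let $Y$ be the corresponding random variable. It lives on a lattice of spacing $\varepsilon=2/(N\sigma)\le CN^{-1/2}$, and $\sigma\le N^{-1/4}$. Put
\[
\alpha=\eta/\lambda,\qquad \beta=\sigma^2/\lambda,\qquad \rho(y)=R(m)/\lambda,\qquad U(y)=N(\Phi(a)-\Phi(m)).
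\]
From \eqref{scales} and \eqref{Rbound},
\begin{equation}\label{normal}
\begin{gathered}
U(y)=y^2\rho(y)\asymp y^2\big(\alpha+\beta(y-L)^2\big),\\
\alpha+\beta L^2+\sqrt\beta=1,\qquad U(L)=\alpha L^2=\log(1/p).
\end{gathered}
\end{equation}
Applying $n!\asymp\sqrt{n+1}\,(n/e)^n$ in \eqref{law}, we get
\begin{equation}\label{stirling}
P_\theta(Y=y)\propto\pi(y)e^{-U(y)},\qquad
\pi(y)\asymp\big[(m+\tfrac1N)(1-m+\tfrac1N)\big]^{-1/2}.
\end{equation}
For every $y_0\in[0,L]$,
\begin{equation}\label{pref}
c\le\pi(y)\le C\big(1+(y-y_0)^2\big).
\end{equation}
Indeed $\pi\le C$ when $m\in[d/2,1-d/2]$. Otherwise $\pi\le C\sqrt N$ and $(y-y_0)^2\ge d^2/(4\sigma^2)\ge c\sqrt N$.

For $u=(u_1,u_2)\in\R^2$ write $q_u(y)=u_1y+u_2y^2$.

\begin{defn}
A random variable $X$, depending on $\theta$ and $N$, is \emph{regular} if $\E e^{cX^2}\le C$ and $\Var q_u(X)\ge c|u|^2$ for all $u\in\R^2$.
\end{defn}

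\begin{lem}\label{well}
There is $N_0$ such that the following holds for $N\ge N_0$. Let $y_0\in[0,L]$ and let $G$ be an interval containing $[y_0-1,y_0+1]$. Suppose that $U(y)-U(y_0)\ge c(y-y_0)^2-C$ on $G$, and that $U(y)-U(y_0)\le C$ for $|y-y_0|\le1$. Then
\[
\sum_{y\in G}\pi(y)e^{-U(y)}\asymp\varepsilon^{-1}e^{-U(y_0)},
\]
where the sum is over lattice points, and $Y-y_0$ conditioned on $Y\in G$ is regular.
\end{lem}

\begin{proof}
Take $N_0$ so large that $\sigma\le d/2$ and $\varepsilon$ is small. Then $[y_0-1,y_0+1]$ corresponds to densities in $[d/2,1-d/2]$. The estimate of the sum and the exponential moment follow from \eqref{pref} by comparison with Gaussian sums. Each lattice point with $|y-y_0|\le1$ has conditional probability at least $c\varepsilon$. So the conditional variance of $q_u(Y-y_0)$ is at least
\[
c\,\min_{u_0\in\R}\ \varepsilon\sum_{|y-y_0|\le1}\big(u_0+q_u(y-y_0)\big)^2 .
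\]
The matrix of this quadratic form in $(u_0,u_1,u_2)$ is within $C\varepsilon$ of the Gram matrix of $1,y,y^2$ in $L^2[-1,1]$, which is positive definite.
\end{proof}

\begin{lem}\label{dich}
Fix a sufficiently small $\alpha_0>0$, on which the constants may depend.
\begin{itemize}
\item[I.] If $N<N_0$, or $L\le8$, or $\alpha\ge\alpha_0$, then $Y$ is regular and $\kappa\ge c$.
\item[II.] Otherwise let $A=\{Y\le L/2\}$, $B=\{Y>L/2\}$ and $w=P_\theta(B)$. There is $y_*\in[3L/4,L]$, equal to $L$ on $\Gamma$, such that $Y$ given $A$ and $Y-y_*$ given $B$ are regular. Moreover
\begin{equation}\label{weight}
1-w\ge c,\qquad cp\le w\le C(p+L^{-4}).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We take $\alpha_0\le1/4$. By \eqref{normal}, we always have $U\le C$ on $[-1,1]$.

\emph{Case I.} If $N<N_0$, then $\sigma\asymp1$ and $L\le C$. Also $Y$ has at least three atoms, with spacing and probabilities bounded below, and the claim follows. Let $N\ge N_0$. If $\alpha\ge\alpha_0$, then $U\ge cy^2$ and $L^2\sqrt p=L^2e^{-\alpha L^2/2}\le2/\alpha_0$. If $\alpha<\alpha_0$ and $L\le8$, then \eqref{normal} gives $\beta\ge c$, so $U\ge cy^2(y-L)^2\ge cy^2-C$. In both cases $\kappa\ge c$, and Lemma \ref{well} applies with $y_0=0$ and $G=\R$.

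\emph{Case II.} Since $\beta L^2\le1$, we have $\sqrt\beta\le1/8$, and hence $1/2\le\beta L^2\le1$. For $y\le L/2$ this gives $U\ge cy^2$, so Lemma \ref{well} applies to $A$ with $y_0=0$.

To treat $B$, note that $\rho(L)=\alpha$, $\rho'(L)=0$, $\rho''=\beta R''$ and
\[
U''=2\rho+4y\rho'+y^2\rho''.
\]
On $[L/2,L+1]$ we have $|\rho'|\le C|y-L|/L^2$ and $U''\le C$. For $y\ge L/2$ we have $y^2\rho''\ge1/32$, and for $y\ge L$ we have $\rho'\ge0$. Hence there is $\zeta\in(0,1/4]$, depending only on $K$, such that
\[
U''(y)\ge1/64\qquad\text{for }y\ge(1-\zeta)L .
\]
On $[L/2,(1-\zeta)L]$, the lower bound in \eqref{Rbound} gives $U\ge\zeta^2L^2/64$. Require $\alpha_0\le\zeta^2/128$, so that $U(L)\le\zeta^2L^2/128$. Since $U$ increases for $y\ge L$, its minimum over $y\ge L/2$ is attained at a point $y_*\in((1-\zeta)L,L]$, with $U'(y_*)=0$. On $\Gamma$ we have $U(L)=0$, so $y_*=L$.

We claim that $U(y)-U(y_*)\ge c(y-y_*)^2$ for all $y\ge L/2$. For $y\ge(1-\zeta)L$ this follows from the bound on $U''$. For the remaining $y$, the left-hand side is at least $\zeta^2L^2/128$ and $|y-y_*|\le L$. So Lemma \ref{well} applies to $B$ with $y_0=y_*$.

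The same lemma gives $w/(1-w)\asymp e^{-U(y_*)}$. Since $0\le U(y_*)\le U(L)$, we obtain $1-w\ge c$ and $w\ge cp$. By strong convexity and $U'(L)=2\alpha L$,
\[
U(y_*)\ge U(L)-128\,\alpha^2L^2 .
\]
Thus $w\le Cp$ if $\alpha L\le1$. If $\alpha L>1$, then $U(y_*)\ge\alpha y_*^2\ge L/4$, and $w\le Ce^{-L/4}\le CL^{-4}$.
\end{proof}

\section{Splitting of the likelihood. Proof of Theorem \ref{main}}

Expectations refer to the true parameter $\theta$. For $\theta'=(J',h')$ define $u\in\R^2$ by
\begin{equation}\label{coord}
J'-J=\lambda u_2,\qquad h'-h+(2a-1)(J'-J)=\pm\lambda\sigma u_1,
\end{equation}
with the sign used in the definition of $y$. Since $N\sigma^2\lambda=1$, the law $P_{\theta'}$ has density $e^{q_u(Y)}/\E e^{q_u(Y)}$ with respect to $P_\theta$. The log-likelihood ratio is the strictly concave function
\[
\ell(u)=\sum_{i=1}^Mq_u(Y_i)-M\log\E e^{q_u(Y)},\qquad \ell(0)=0 .
\]
We have $\sigma\le1$ and $\sigma=\Delta/L\le1/L$, so $\sigma\le\kappa$. Hence
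\begin{equation}\label{back}
|\theta'-\theta|\le2\lambda|u_2|+\lambda\kappa|u_1| .
\end{equation}

We collect some standard estimates; see \cite[Chapter 2]{BLM} for the inequalities of Bernstein and Chernoff.

\begin{lem}\label{std}
Let $X$ be regular, with finite support, and put $\psi(u)=\log\E e^{q_u(X)-\E q_u(X)}$. There is a constant $c_0\in(0,1/4]$ such that:
\begin{itemize}
\item[(a)] for $|u|\le c_0$, $\psi(u)\asymp|u|^2$ and $|\log\E e^{q_u(X)}|\le C|u|$;
\item[(b)] for $0\le\delta\le c_0$, $\E(e^{\delta(|X|+X^2)}-1)^2\le C\delta^2$;
\item[(c)] for $n\le M$ independent copies and $0<t\le M$, with probability at least $1-4e^{-t}$,
\[
\Big|\sum_{i=1}^n\big(q_u(X_i)-\E q_u(X)\big)\Big|\le C|u|\sqrt{Mt}\qquad\text{for all }u.
\]
\end{itemize}
Moreover, for $n$ independent copies of any variable $V$ with finite support,
\begin{equation}\label{chernoff}
\PP\Big(\sup_{s\in\R}\Big[s\sum_{i=1}^nV_i-n\log\E e^{sV}\Big]>t\Big)\le2e^{-t}.
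\end{equation}
\end{lem}

\begin{proof}
By regularity, the Hessian of $\psi$ at $0$ has eigenvalues in $[c,C]$, and the third derivatives of $\psi$ are bounded near $0$. This gives (a). Part (b) follows from $e^z-1\le ze^z$. Part (c) is Bernstein's inequality for $X$ and for $X^2$. In \eqref{chernoff}, the supremum is a convex function of the empirical mean that vanishes at $\E V$. The event is therefore the union of an upper and a lower tail event, and each has probability at most $e^{-t}$ by Chernoff's bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $t=c_*x\le c_*M$, where $c_*$ is a small constant. It is chosen last, and the other constants in the proof do not depend on it.

In Case I of Lemma \ref{dich}, Lemma \ref{std} shows that with probability at least $1-4e^{-t}$,
\[
\ell(u)\le C|u|\sqrt{Mt}-cM|u|^2\qquad\text{for }|u|\le c_0 .
\]
So $\ell<0$ on a circle of radius $C_1\sqrt{t/M}\le c_0$. By concavity, the maximum point $\hat u$ exists and lies inside the circle. Since $\kappa\ge c$, the claim follows from \eqref{back}.

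Consider now Case II. Let $n_A,n_B$ be the numbers of observations in $A$ and $B$, and let $\E_A,\E_B$ be the conditional expectations. Then
\[
\ell(u)=\ell_A(u)+\ell_B(u)+\ell_0(\xi(u)),
\]
where
\[
\ell_G(u)=\sum_{i:\,Y_i\in G}q_u(Y_i)-n_G\log\E_Ge^{q_u(Y)}\qquad(G=A,B),
\]
\[
\xi(u)=\log\frac{\E_Be^{q_u(Y)}}{\E_Ae^{q_u(Y)}},\qquad
\ell_0(\xi)=n_B\xi-M\log(1-w+we^\xi).
\]
Put $X=Y-y_*$. Given which observations fall in $A$ and which in $B$, they are independent with the corresponding conditional laws. Hence, outside an event of probability at most $14e^{-t}$, all of the following hold:
\begin{itemize}
\item $|n_B-Mw|\le C(\sqrt{Mwt}+t)$, by Bernstein's inequality, and therefore $n_A\ge cM$;
\item $\sup_\xi\ell_0(\xi)\le t$, by \eqref{chernoff} for the indicator of $B$;
\item the bound in Lemma \ref{std}(c), for $Y$ on $A$ and for $X$ on $B$;
\item the supremum in \eqref{chernoff}, for $X$ on $B$, is at most $t$.
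\end{itemize}
We work on this event.

\emph{Step 1: the dominant phase.} As in Case I, for $|u|\le c_0$,
\[
\ell_A(u)\le C|u|\sqrt{Mt}-c_1M|u|^2 .
\]

\emph{Step 2: the minority phase.} Up to an additive constant, $q_u(Y)=sX+u_2X^2$ with $s=u_1+2u_2y_*$. The slope $s$ need not be small, and $n_B$ may be any number between $0$ and $M$. Let $\psi_B$ be the function $\psi$ of Lemma \ref{std} for $X$ given $B$. For $0<\tau\le1/2$ and $|u|\le c_0$, convexity gives
\[
\psi_B(\tau s,0)\le\tau\psi_B(s,u_2)+(1-\tau)\psi_B\Big(0,-\frac{\tau u_2}{1-\tau}\Big)\le\tau\psi_B(s,u_2)+C\tau^2u_2^2 .
\]
Therefore, with sums over the observations in $B$,
\begin{align*}
\ell_B(u)&\le\frac1\tau\Big[\tau s\sum(X_i-\E_BX)-n_B\psi_B(\tau s,0)\Big]+u_2\sum(X_i^2-\E_BX^2)+C\tau Mu_2^2\\
&\le\frac t\tau+C|u|\sqrt{Mt}+C\tau M|u|^2 .
\end{align*}
Fix $\tau$ so that $C\tau\le c_1/2$. Adding the bound of Step 1, we get
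\begin{equation}\label{AB}
\ell_A(u)+\ell_B(u)\le C_2t-\frac{c_1}4M|u|^2\qquad\text{for }|u|\le c_0 .
\end{equation}
Since $\ell_0\le t$, we have $\ell<0$ on a circle of radius $\delta=C_1\sqrt{t/M}\le c_0$. So $\hat u$ exists and $|\hat u|\le\delta$. By \eqref{back}, this proves the claim when $Mp<x$.

\emph{Step 3: the weights of the phases.} Suppose $Mp\ge x$. By \eqref{weight}, $Mw\ge ct/c_*\ge t$. For $|\xi|\le1$, the second derivative of $\log(1-w+we^\xi)$ is at least $cw$. Hence
\[
\ell_0(\xi)\le C|\xi|\sqrt{Mwt}-cMw\xi^2\qquad\text{for }|\xi|\le1 .
\]
Choose $C_3$ so that the right-hand side is less than $-C_2t$ at $|\xi|=\xi_0:=C_3\sqrt{t/(Mw)}$. For small $c_*$ we have $\xi_0\le1$. Since $\ell_0$ is concave and $\ell_0(0)=0$, it follows that $\ell_0(\xi)<-C_2t$ whenever $|\xi|\ge\xi_0$. On the other hand, $\ell(\hat u)\ge0$ and \eqref{AB} give $\ell_0(\xi(\hat u))\ge-C_2t$. Thus
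\[
|\xi(\hat u)|\le\xi_0\le C\sqrt{x/(Mp)} .
\]

\emph{Step 4: conclusion.} Suppose $|\hat u_2|\ge4\delta/L$. For $y>L/2$ we then have $|\hat u_1|y\le|\hat u_2|y^2/2$. So on $B$ the function $q_{\hat u}$ has constant sign and modulus at least $|\hat u_2|L^2/8$. Using Lemma \ref{std}(a) on $A$,
\[
\frac{|\hat u_2|L^2}8\le\big|\log\E_Be^{q_{\hat u}(Y)}\big|\le|\xi(\hat u)|+C\delta .
\]
In all cases, therefore,
\[
|\hat u_2|\le\min\Big\{\delta,\ \frac{4\delta}L+\frac{8(\xi_0+C\delta)}{L^2}\Big\}\le C\kappa\sqrt{\frac xM}.
\]
Together with $|\hat u_1|\le\delta$ and \eqref{back}, this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We use the classical two-point argument with the chi-square divergence, as in \cite{BL}. Let $\delta=c_0\sqrt{x/M}$. We will find $q=q_u$ such that
\begin{equation}\label{goal}
|u_1|\le\delta,\qquad \lambda|u_2|\asymp r,\qquad \E e^{q(Y)}\ge c,\qquad \E(e^{q(Y)}-1)^2\le Cx/M .
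\end{equation}
Let $\theta'$ be given by \eqref{coord}. The bounds on $J'-J$ and $\theta'-\theta$ then follow from \eqref{coord} and \eqref{back}. The likelihood ratio of the full sample depends only on the densities, and its second moment is
\[
\Big(1+\frac{\Var e^{q(Y)}}{(\E e^{q(Y)})^2}\Big)^M\le e^{Cx}.
\]
The Cauchy-Schwarz inequality gives \eqref{change}. The assertion on $\tilde J$ follows by taking $E=\{|\tilde J-J|\ge cr\}$, which contains $\{|\tilde J-J'|<cr\}$.

In Case I take $q(y)=\delta y^2$. Then \eqref{goal} follows from Lemma \ref{std}(b) and $\kappa\ge c$, and $J'>J$.

In Case II, first consider $q(y)=-\delta'y^2$ with $0<\delta'\le\delta$. We have $|e^q-1|\le\min\{1,\delta'y^2\}$, $\E_AY^4\le C$ and $\E_BY^4\le CL^4$. By \eqref{weight},
\[
\E(e^{q(Y)}-1)^2\le C\delta'^2+Cw\min\{1,\delta'^2L^4\}\le C\delta'^2+Cp\min\{1,\delta'^2L^4\}.
\]
There are three subcases.
\begin{itemize}
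\item If $Mp<x$, take $\delta'=\delta$. The last bound is at most $Cx/M$.
\item If $Mp\ge x$ and $L\sqrt p\le1$, take $\delta'=\delta\min\{1,1/(L^2\sqrt p)\}\asymp\delta\kappa$. The last bound is at most $C\delta^2$.
\item If $Mp\ge x$ and $L\sqrt p>1$, then $\kappa\asymp1/L$. Take instead
\[
q(y)=-\frac\delta L\,y(y-y_*).
\]
Then $|q(Y)|\le\delta(|X|+X^2)$, with $X=Y$ on $A$ and $X=Y-y_*$ on $B$. By Lemma \ref{std}(b), $\E(e^{q(Y)}-1)^2\le C\delta^2$.
\end{itemize}
In each subcase Jensen's inequality gives $\E e^{q(Y)}\ge(1-w)e^{\E_Aq(Y)}\ge c$, so \eqref{goal} holds.

It remains to check that $J'\ge0$ in Case II. We have $\lambda\le\eta+2$ and $\eta\le\alpha_0\lambda$, so $\lambda\le3$ and $\eta\le3\alpha_0$. Since $\varphi'\ge2J_c$, formula \eqref{Rint} gives $J\ge J_c-\eta\ge1$. Hence $J'\ge1-3\delta>0$.
\end{proof}

\section{Limit laws. Proofs of Theorems \ref{clt} and \ref{compare}}

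In this appendix $\theta$ is fixed and constants may depend on it. We use the following standard convexity argument \cite{HP}. Suppose that $W_n\to W$ in distribution in $\R^2$, and that finite convex functions $G_n$ converge pointwise to a finite function $G$. Suppose also that $v\cdot W-G(v)$ has almost surely a unique maximum point. Then a maximum point of $v\cdot W_n-G_n(v)$ exists with probability tending to one, and it converges in distribution to that of the limit. This follows from Skorokhod's representation and the locally uniform convergence of convex functions.

We first choose a basis $T=(T_1,T_2)$ of the quadratic polynomials in $m$ modulo constants.

If $\theta\notin\Gamma$, then either $L=0$ or $\alpha$ is bounded below uniformly in $N$. Taking $\alpha_0$ small, we are in Case I of Lemma \ref{dich} for all $N$, and we set $T=(Y,Y^2)$.

If $\theta\in\Gamma$, then $\Delta=m_2-m_1$, and we set
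\[
T_1=\frac{m-m_1}\Delta,\qquad T_2=\sqrt N(m-m_1)(m-m_2).
\]
The change from $\theta$ to $\theta'$ tilts the law by $e^{v\cdot T}$, where
\begin{equation}\label{v}
v_1=N\Delta\big[h'-h+(m_1+m_2-1)(J'-J)\big],\qquad v_2=\sqrt N(J'-J).
\end{equation}
For large $N$ we are in Case II, with $y_*=L\asymp\sqrt N$. Then $|T|\le C(1+|X|+X^2/L)$, where $X=Y$ on $A$ and $X=Y-L$ on $B$. By regularity, $\sup_N\E e^{s|T|}<\infty$ for every $s$. By (F3), given phase $k$,
\begin{equation}\label{Tlim}
T\to(k-1,\ \mathcal N(0,\Delta^2\chi_k))
\end{equation}
in distribution. So the covariance matrix of $T$ tends to the diagonal matrix with entries $w_1w_2$ and $\Delta^2(w_1\chi_1+w_2\chi_2)$.

For each fixed $N\ge4$ the covariance matrix $\Sigma_N$ of $T$ is positive definite. In both cases, therefore, its eigenvalues lie in $[c,C]$ and $\E e^{c|T|}\le C$, uniformly in $N$.

\begin{proof}[Proof of Theorem \ref{clt}]
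Let $T^{(i)}$ be the value of $T$ on the $i$-th configuration, and put $W_M=M^{-1/2}\sum_i(T^{(i)}-\E T)$. For fixed $v$, the log-likelihood ratio of the tilt $v/\sqrt M$ is
\[
v\cdot W_M-\tfrac12v\cdot\Sigma_Nv+O(M^{-1/2}),
\]
with a deterministic remainder that is uniform in $N$. Every subsequence has a further subsequence along which $\Sigma_N$ converges to a positive definite matrix $\Sigma$. Along it, $W_M\to\mathcal N(0,\Sigma)$ by Lyapunov's theorem. The convexity argument gives $\sqrt M\hat v\to\mathcal N(0,\Sigma^{-1})$.

Let $k_N$ be the coefficient of $m^2$ in $T_2$. Then
\[
\hat J-J=\frac{k_N\hat v_2}N,\qquad
(\Sigma_N^{-1})_{22}=\frac1{\min_{s}\Var(T_2-sT_1)}=\frac{N^2}{k_N^2I_N}.
\]
This proves the central limit theorem.

The bounds on exponential moments show that all moments converge in (F1), (F2) and \eqref{Tlim}. The limits in (F1) and (F2) are symmetric, so the variable and its square are uncorrelated. This gives $I_N\to2\chi^2$ and $I_N/N\to\Var(Z^2)$, respectively. On $\Gamma$ we have $k_N=\sqrt N$, and the limit of $\Sigma_N$ found above gives $I_N/N\to\Delta^2(w_1\chi_1+w_2\chi_2)$.
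\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
(i) Put $V=\Delta^2(n_1\chi_1+n_2\chi_2)$. By \eqref{Tlim}, conditionally on $n_1,n_2$, we have $\sum_iT^{(i)}\to(n_2,W)$ with $W\sim\mathcal N(0,V)$. By uniform integrability, for every $v$,
\[
\E e^{v\cdot T}\to w_1e^{v_2^2\Delta^2\chi_1/2}+w_2e^{v_1+v_2^2\Delta^2\chi_2/2}.
\]
In terms of $\xi=v_1+v_2^2\Delta^2(\chi_2-\chi_1)/2$, the limit of the log-likelihood ratio is
\[
\big[n_2\xi-M\log(w_1+w_2e^\xi)\big]+\big[v_2W-\tfrac12v_2^2V\big].
\]
Since $0<n_2<M$, it has a unique maximum point, at which $v_2=W/V\sim\mathcal N(0,1/V)$. So $\hat v$ converges in distribution, and both assertions follow from \eqref{v}.

(ii) By (F3), the empirical mean in phase $k$ tends to $m_k$, and the empirical susceptibility tends to $\chi_kQ_k/n_k$, independently for $k=1,2$. Insert these limits in \eqref{mf} and use $\varphi'(m_k)/2=J+1/(2\chi_k)$.

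(iii) By (F2), $N^{1/4}(m_{exp}-m_c)\to\bar Z$ and $\chi_{exp}/\sqrt N\to S^2$ jointly. Since $\varphi'(m_c)=2J_c$ and $\varphi''(m_c)=0$,
\[
\tfrac12\varphi'(m_{exp})=J_c+\tfrac14\varphi'''(m_c)(m_{exp}-m_c)^2+O_{\PP}(N^{-3/4}).
\]
Substitution in \eqref{mf} gives the claim.
\end{proof}

\end{document}
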